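\documentclass{amsart}

\usepackage{amsmath, amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\cw}{c_{\mathrm{ww}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\title[Breaking under long wavelength perturbations]{Wave breaking under long wavelength perturbations in the Whitham equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

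\begin{abstract}
We prove that every nonconstant, smooth, periodic solution of the Whitham equation for deep water can be made to break in finite time by a long wavelength perturbation, whose slope is arbitrarily small in any given Sobolev norm. In particular, this applies to wave trains of every amplitude. In finite depth, we prove the corresponding result for sufficiently short waves. It follows that smallness in the scale invariant H\"older norm does not prevent wave breaking. The proof constructs weakly nonlinear long waves which compress the fluid by an arbitrarily large factor, and it shows that no smooth solution can balance the momentum and the energy of short waves under such compression.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Benjamin and Feir \cite{BF} found in 1967 that a uniform train of waves on deep water does not survive long wavelength disturbances. In the laboratory, the train may go on to break \cite{Mel}. The first stage of the process is now a theorem, both at the spectral level \cite{BM, BMV} and at the nonlinear level \cite{ChenSu}. These results show that a perturbed solution leaves a small neighborhood of the wave train. They do not tell whether a small perturbation can destroy the solution altogether. We take up this question for the simplest equation which has the dispersion of water waves and is known to exhibit both modulational instability and breaking.

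\subsection*{The Whitham equation}

In the shallow water theory, every nonconstant periodic wave steepens until it breaks. Whitham \cite{Whitham} restored the dispersion in order that some waves might break and others not. In normalized variables, his equation reads
\begin{equation}\label{E:W}
\partial_tu+\cw(|\partial_x|)\partial_xu+u\partial_xu=0,\qquad
\cw(k)=\sqrt{\frac{\tanh (hk)}{k}},
\end{equation}
where $h\in(0,\infty]$ is the depth. For $h=\infty$, or {\em deep water}, $\cw(k)=k^{-1/2}$; see \cite{Hur12, KS}. A smooth solution is said to {\em break} if it stays bounded while its slope becomes unbounded in finite time.

If $u$ solves \eqref{E:W} for the depth $h$, then
\begin{equation}\label{E:scaling}
\lambda^{1/2}u(t/\lambda^{1/2},x/\lambda)
\end{equation}
solves it for the depth $\lambda h$. The H\"older seminorm of exponent $1/2$ and the $L^2$ norm of the slope are invariant under \eqref{E:scaling}. They measure the strength of the nonlinearity relative to the dispersion. The highest traveling wave belongs precisely to $C^{1/2}$ \cite{EW}.

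Hur and Johnson \cite{HJ} showed that small and sufficiently short wave trains of \eqref{E:W} are spectrally unstable to long wavelength perturbations, and Hur and Pandey \cite{HP} did so for a bidirectional extension. Jin, Liao, and Lin \cite{JLL} proved nonlinear instability for \eqref{E:W}.

\subsection*{Breaking under long wavelength perturbations}

Let $h=\infty$, and let $V$ be {\em any} nonconstant, smooth, $2\pi$ periodic function. Theorem~\ref{thm:deep} states that for any $s$ and $\varepsilon>0$, and for all large $N$, there is a $2\pi N$ periodic function $\phi$ such that
\[
\sum_{j=1}^s\int_0^{2\pi N}|\partial_x^j\phi|^2\,dx<\varepsilon^2
\qquad\text{and the solution with the datum $V+\phi$ breaks.}
\]
The integral is not divided by the period. The datum $V$ may be that of a traveling wave, however small, or of any other solution. Thus dispersion does not protect any periodic wave from breaking, once long wavelength perturbations are admitted.

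The result is a rescaling of Theorem~\ref{thm:main}, which holds for every depth. It states that for any $V\neq0$ of zero mean there is a smooth $\phi$, arbitrarily small in $H^1$, such that the solution with the datum
\[
\phi(x)+N^{-1/2}V(Nx)
\]
breaks for all large $N$.

\subsection*{Comparison to earlier results}

Seliger \cite{Sel} and Constantin and Escher \cite{CE} proved breaking for regularized versions of \eqref{E:W}. Singularity formation for homogeneous dispersion goes back to \cite{CCG, Hur12}, and Hur \cite{Hur17} proved breaking for \eqref{E:W} itself. Simpler criteria are in \cite{SW, BNR}, and the blowup profile is described in \cite{OP}. These works start from data for which the nonlinearity already dominates. For instance, the criterion of Botelho, Nguyen, and Roy \cite{BNR} on the line is
\[
-\inf u_0'>C\|u_0'\|_{L^\infty}^{1/3}\|u_0'''\|_{L^2}^{1/6},
\]
which, by interpolation, bounds the $C^{1/2}$ seminorm of $u_0$ from below. In the opposite direction, small smooth data have an enhanced lifespan \cite{EWang}, and numerical computations suggest that small localized data do not break \cite{KS}. In Corollary~\ref{cor:weak} we obtain breaking from data whose linear evolution is arbitrarily small in $C^{1/2}$ for all time.

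\subsection*{Short waves on a long wave}

Longuet-Higgins and Stewart \cite{LHS} calculated that short waves become steeper where a long wave makes the fluid converge; see also \cite{Phi, LH}. Two difficulties stand between this linear observation and a proof of breaking.

First, a weakly nonlinear long wave compresses the fluid only slightly. In Section~\ref{sec:long} we let $n$ wave groups of size $\eta$, at widely separated scales, focus on one particle. Their effects add up to the order of $n\eta$, whereas the square of the $H^1$ norm is of the order of $n\eta^2$. Summation over scales in a critical space is a known device; see \cite{BL} for the Euler equations and \cite{Wu} for steep water waves. Each group is constructed by geometric optics, with a logarithmic phase correction as in \cite{Oz}, and justified by the modified energy method of \cite{HITW}.

Second, the short waves become strongly nonlinear many periods before they can break, and there is no hope of following them. In Section~\ref{sec:short} we only keep account of their momentum and energy. Compression raises the momentum faster than a smooth solution can accommodate, unless the waves lengthen. We rule out the lengthening by playing the two conserved quantities against each other, in the spirit of Fj{\o}rtoft \cite{Fj}. This requires control of the cubic part of the energy without any smallness. We obtain it from an interaction functional, a relative of those in \cite{GP, GJO} for the Burgers equation, and from a trilinear inequality with an explicit constant.

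\subsection*{What is not proved}

The perturbation in Theorem~\ref{thm:deep} has a small slope but, like an ocean swell, it is much higher than the waves it perturbs. We do not claim that the breaking results from the Benjamin-Feir mechanism. For a fixed finite depth we treat only short waves. In particular, we do not decide whether data of a fixed period which are small in $H^s$, $s$ large, can break. Nor do we treat the bidirectional system of \cite{HP} or the Euler equations.

\subsection*{Notation}

Let $\T=\R/2\pi\Z$, and let $\av{f}$ be the mean of $f$ over $\T$. Let
\[
L=\cw(|\partial_x|)\partial_x,\qquad \Lambda=|\partial_x|^{1/2},\qquad L_0=\Lambda^{-1}\partial_x.
\]
Negative powers of $\Lambda$ and $L_0$ are defined to annihilate constants. On $\T$, the operator $L-L_0$ is infinitely smoothing. We use the pseudodifferential calculus on $\T$, and Littlewood-Paley theory, without further comment.

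Solutions are real valued and smooth. A smooth periodic datum has a unique maximal solution, and if its lifespan is finite then it breaks; see Appendix~\ref{sec:bdd}.

A {\em particle path} of a solution $U$ over $[0,T]$ is a solution of $X'=U(t,X)$. For $\gamma\in(0,1]$, let $\Gamma(s)=\min(\gamma s,3s)$, and define the {\em net compression} along $X$ as
\begin{equation}\label{def:C}
\cC(U,X)=\int_0^T\Gamma\big(-\partial_xU(t,X(t))\big)\,dt.
\end{equation}
It rewards convergence with the weight $\gamma$ and penalizes divergence with the weight $3$. The function $\Gamma$ is positively homogeneous, superadditive, and $3$-Lipschitz.

\section{Weakly nonlinear long waves of large compression}\label{sec:long}

Throughout the section, $h\in(0,\infty]$, $T>0$, and $\gamma\in(0,1]$ are fixed.

\begin{theorem}[Large compression]\label{thm:long}
For any $M>0$ and $\varepsilon>0$, there are a $2\pi$ periodic solution $U$ of \eqref{E:W} over $[0,T]$, of zero mean, and a particle path $X$, such that
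\[
\|\partial_xU(0)\|_{L^2(0,2\pi)}<\varepsilon\quad\text{and}\quad \cC(U,X)\geq M.
\]
\end{theorem}

\subsection{Summation over scales}

We add one wave group at a time. It is essential that the constants in the following lemma do not depend on the solution to which the group is added.

\begin{lemma}[One more wave group]\label{lem:step}
There are $\eta_0>0$ and $C>0$ with the following property. Let $U$ be a $2\pi$ periodic solution over $[0,T]$ of zero mean, let $X$ be a particle path with $\cC(U,X)\geq0$, and let $0<\eta\leq\eta_0$. Then there is another such pair $\widetilde U$, $\widetilde X$ for which
\[
\cC(\widetilde U,\widetilde X)\geq\cC(U,X)+\eta,\qquad
\|\partial_x\widetilde U(0)\|_{L^2}^2\leq\|\partial_xU(0)\|_{L^2}^2+C\eta^2.
\]
\end{lemma}

We start from $U=0$ and apply the lemma $\lceil M/\eta\rceil$ times. This gives $\cC\geq M$ and $\|\partial_xU(0)\|_{L^2}^2\leq C(M+\eta)\eta$, and Theorem~\ref{thm:long} follows for $\eta$ small. The rest of the section proves Lemma~\ref{lem:step}.

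\subsection{A linear wave group}\label{ss:linear}

For $\alpha\in C_c^\infty((0,\infty);\mathbb C)$, let
\[
W^{\rm lin}(\tau,y)=2\Re\int_0^\infty i\xi\,\alpha(\xi)e^{i(\xi y-\tau\sqrt\xi)}\,d\xi,
\qquad s_0(\tau)=-\partial_yW^{\rm lin}(\tau,0).
\]
Any real Schwartz function whose Fourier transform has compact support away from zero arises as $s_0$. Such functions are dense among the real integrable functions of zero integral. Approximating $(3/\gamma)(\mathbf 1_{[-1,0]}-\mathbf 1_{[0,1]})$, we fix $\alpha$ so that
\begin{equation}\label{E:s0}
\int_{-\infty}^0\Gamma(s_0(\tau))\,d\tau\geq2.
\end{equation}
Let $f(\nu)=\sqrt{8\pi}\,e^{-i\pi/4}\nu^{3/4}\alpha(\nu)$. By stationary phase, as $\tau\to-\infty$,
\begin{equation}\label{E:stat}
W^{\rm lin}=2\Re\big(i\nu|\tau|^{-1/2}f(\nu)e^{i|\tau|\sqrt\nu/2}\big)\mathbf 1_{y<0}+O_{L^2}(|\tau|^{-1}),
\qquad \nu=\frac{\tau^2}{4y^2}.
\end{equation}

\subsection{Rescaling and rays}\label{ss:rays}

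Let $N$ be a large integer and $z=N^{-1/2}$. We seek
\begin{equation}\label{E:Utilde}
\widetilde U=U+\eta zW(\tau,y),\qquad \tau=\frac{t-T}{z}\in\Big[-\frac Tz,0\Big],\qquad y=N(x-X(t))\in\R/2\pi N\Z.
\end{equation}
Then \eqref{E:W} becomes
\begin{equation}\label{E:Wy}
\partial_\tau W+\partial_y(bW)+\eta W\partial_yW+L_NW=0.
\end{equation}
Here $L_N$ has the symbol $i\omega_N(\xi)=i\sgn\xi\sqrt{|\xi|\tanh(hN|\xi|)}$, $\xi\in\Z/N$, and
\[
b(\tau,y)=z^{-1}\big(U(t,X(t)+z^2y)-U(t,X(t))\big).
\]
Note that $b(\tau,0)=0$ and $\partial_y^j\partial_\tau^lb=O(z^{2j+l-1})$ for $j\geq1$. Let $\cD=\partial_\tau+b\partial_y$. In the rest of the section, $\|\cdot\|$ is the norm of $L^2(dy)$ over one period.

We must keep track of how constants depend on $U$. A constant is {\em universal} if it does not depend on $U$, $X$, $\eta$, $N$, $\tau$, and $C_U$ denotes one which may depend on $U$ and $X$. For $-T/z\leq\tau\leq-1$, we write
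\[
F\prec G
\]
if for each $\epsilon>0$ there is a universal $C$ such that $|F|\leq C|\tau|^\epsilon G$, provided that $N$ is large, depending on $U$, $X$, and $\epsilon$. Call $\tau$ {\em early} if $z|\tau|\geq\delta$ and {\em late} otherwise, where $\delta\in(0,\min(1,T))$ may depend on $U$, $X$, and the estimate at hand. If $|F|\leq CG$ at late times and $|F|\leq C_UG$ at early times, then $F\prec G$, because $(\delta/z)^\epsilon\to\infty$ as $N\to\infty$. For instance, $C_Uz\prec|\tau|^{-1}$ and $e^{C_Uz|\tau|}\prec1$.

Let
\[
J(\tau)=\exp\int_0^\tau\partial_yb(\tau',0)\,d\tau',\qquad
\theta(\tau)=\int_\tau^0J^{-1/2}\,d\tau'.
\]
Then $J^{\pm1}\prec1$ and $(\theta/|\tau|)^{\pm1}\prec1$. For $y<0$, define $\nu$, $\Phi$, and $k$ by
\[
y=-\frac{J\theta}{2\sqrt\nu},\qquad \Phi=\frac{\theta\sqrt\nu}{2}=-\frac{J\theta^2}{4y},\qquad k=\partial_y\Phi=\frac\nu J.
\]
We call the curves of constant $\nu$ {\em rays}. Let $\cZ$ be the union, over $-T/z\leq\tau\leq-1$, of the rays with $\nu\in\operatorname{supp}\alpha$. It lies in $|y|\leq C_U/z$, and hence within one period. Differentiation shows that
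\begin{equation}\label{E:eikonal}
\cD\Phi+\sqrt k=\beta:=\big(b-y\,\partial_yb(\tau,0)\big)k.
\end{equation}
On $\cZ$, the derivatives $\partial_y^j\partial_\tau^l$ of $\nu$, $k^{\pm1}$, $b$, and $|\tau|\beta$ are $\prec|\tau|^{-j-l}$.

Let $S^\mu$ consist of smooth functions $a$, depending on the parameters and supported in $\cZ$, such that
\[
\partial_y^j\partial_\tau^la\prec|\tau|^{-\mu-j-l/2}\qquad\text{for all $j,l\geq0$}.
\]
Let $S^\mu_*$ consist of $a\in S^\mu$ with $\partial_\tau a\in S^{\mu+1}$. Note that $\|\partial_y^ja\|\prec|\tau|^{1/2-\mu-j}$ for $a\in S^\mu$.

Let $n\geq1$ and $a\in S^\mu$, $\mu\geq0$. By nonstationary phase, the Fourier transform of $ae^{in\Phi}$ decays faster than any power of $|\tau|(1+|\xi|)$ outside a compact subset of $(0,\infty)$. On that subset, $\omega_N$ differs from $\sqrt\xi$ by an amount exponentially small in $N$. We apply the expansion of a Fourier multiplier on an oscillatory function (see \cite[Section~7.7]{Hor}) in the variable $y/|\tau|$, with the large parameter $|\tau|$, and we periodize. Together with \eqref{E:eikonal}, this gives differential operators $\mathcal L_n$ such that
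\begin{equation}\label{E:expansion}
\big\|(\cD+L_N)(ae^{in\Phi})-(\mathcal L_na)e^{in\Phi}\big\|_{H^j}\prec|\tau|^{-5}\qquad\text{for all $j$},
\end{equation}
and
\begin{equation}\label{E:Ln}
\mathcal L_na-i(\sqrt n-n)\sqrt k\,a\in S^{\mu+1/2},\qquad \mathcal L_1a-\cT a\in S^{\mu+2}.
\end{equation}
Here, with the group velocity $c=1/(2\sqrt k)$,
\[
\cT a=\partial_\tau a+\big(y\,\partial_yb(\tau,0)+c\big)\partial_ya+\big(\tfrac12\partial_yc+i\beta\big)a
=\theta^{-1/2}\Big(\frac d{d\tau}+i\beta\Big)(\theta^{1/2}a),
\]
and $d/d\tau$ is the derivative along rays. The second equality uses $\partial_yc=\theta'/\theta$.

\subsection{The mean flow}\label{ss:mean}

The group drives a mean flow, which is not confined to $\cZ$. Let $\Lambda_N$ have the symbol $\xi/\omega_N(\xi)$ for $\xi\neq0$, and $0$ for $\xi=0$. Given $P$, let $m=\mathcal MP$ solve
\[
\partial_\tau m+\partial_y(bm)+L_Nm=-\partial_yP,\qquad m=-\Lambda_NP\quad\text{at $\tau=-T/z$}.
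\]
It has zero mean.

\begin{lemma}[Mean flow]\label{lem:mean}
If $P\in S_*^\lambda$ and $\lambda\geq1$, then
\[
\|\partial_y^j\cD^l\mathcal MP\|\prec|\tau|^{-\lambda-j-l/2},\qquad
\|\partial_y^j\cD^l\mathcal MP\|_{L^\infty}\prec|\tau|^{-\lambda-1/2-j-l/2}.
\]
In particular, multiplication by $\mathcal MP$ maps $S^\mu$ to $S^{\mu+\lambda+1/2}$.
\end{lemma}

\begin{proof}
Let $\mathfrak D=(N^{-2}-\partial_y^2)^{1/2}$. In the variables $t$ and $y/N\in\T$, the operators $\cD$, $\partial_y\circ b$, $L_N$, and $\Lambda_N$ are $z$ times operators independent of $N$, and $N\mathfrak D$ is an elliptic operator of order one, independent of $N$. Hence an operator of order $1/2$ on $\T$ is controlled by $z^{-1}\mathfrak D^{1/2}$. Note that $\|\mathfrak D^ra\|\prec|\tau|^{1/2-\mu-r}$ for $a\in S^\mu$ and $r\geq0$.

Since $L_N\Lambda_N=\partial_y$, the function $\tilde m=m+\Lambda_NP$ vanishes at $\tau=-T/z$ and solves
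\[
\partial_\tau\tilde m+\partial_y(b\tilde m)+L_N\tilde m=F:=\Lambda_N\big(\partial_\tau P+\partial_y(bP)\big)+[\partial_y\circ b,\Lambda_N]P.
\]
We have $\partial_\tau P+\partial_y(bP)\in S^{\lambda+1}$ and $\|\mathfrak D^r[\partial_y\circ b,\Lambda_N]P\|\leq C_Uz\|\mathfrak D^{r+1/2}P\|$. Thus $\|\mathfrak D^rF\|\prec|\tau|^{-\lambda-1-r}$. The energy estimate in $H^r(\T)$ gives
\[
\|\mathfrak D^r\tilde m(\tau)\|\leq\int_{-T/z}^\tau e^{C_Uz|\tau'|}\|\mathfrak D^rF(\tau')\|\,d\tau'\prec|\tau|^{-\lambda-r}.
\]
The same bound holds for $\Lambda_NP$, and hence for $m$.

Next, $\cD m=-(L_N+\partial_yb)m-\partial_yP$, where $\partial_yb$ acts by multiplication. For $i\geq1$, the $i$-fold commutator of $L_N+\partial_yb$ with $\cD$ is $z^{i+1}$ times an operator of order $1/2$ on $\T$, so that it is controlled by $C_Uz^i\mathfrak D^{1/2}$. The Leibniz rule and induction on $l$ give $\|\mathfrak D^r\cD^lm\|\prec|\tau|^{-\lambda-r-l/2}$. The remaining assertions follow from $\|g\|_{L^\infty}^2\leq C\|g\|\|\mathfrak Dg\|$ and $\partial_\tau=\cD-b\partial_y$.
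\end{proof}

\subsection{An approximate solution}\label{ss:approx}

Given finitely many amplitudes $A_1,A_2,\dots$, let
\[
u_n=inkA_n+\partial_yA_n,\quad u_{-n}=\overline{u_n}\quad(n\geq1),\qquad
u_0=\eta\,\mathcal M\Big(\sum_{n\geq1}|u_n|^2\Big),
\]
and let $W^a=\sum_{n\in\Z}u_ne^{in\Phi}$. It has zero mean, since $u_ne^{in\Phi}=\partial_y(A_ne^{in\Phi})$ for $n\geq1$. By \eqref{E:expansion}, $W^a$ solves \eqref{E:Wy} with $\partial_y\cR$ on the right side, where
\begin{equation}\label{E:res}
\cR=2\Re\sum_{n\geq1}R_ne^{in\Phi}+\frac\eta2u_0^2+\cR',\qquad
R_n=\mathcal L_nA_n+\frac\eta2\sum_{p+q=n}u_pu_q,
\end{equation}
and $\|\cR'\|_{H^3}\prec|\tau|^{-5}$.

Let $\kappa=k^{3/2}/(4-2\sqrt2)$. The leading amplitudes are
\[
A^0=\theta^{-1/2}f(\nu)\exp\Big(-i\int_{-1}^\tau\Big(\beta+\frac{2\eta^2k^2\kappa|f(\nu)|^2}{\theta}\Big)d\tau'\Big),
\qquad A_2^0=i\eta\kappa(A^0)^2,
\]
where the integral is along rays. Then $A^0\in S_*^{1/2}$ and $A_2^0\in S_*^1$, and
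\begin{equation}\label{E:leading}
i(\sqrt2-2)\sqrt kA_2^0=\tfrac12\eta k^2(A^0)^2,\qquad \cT A^0+2\eta k^2A_2^0\overline{A^0}=0.
\end{equation}

We say that the amplitudes have {\em accuracy} $\mu$ if
\begin{gather*}
A_1-A^0\in S_*^1,\qquad A_2-A_2^0\in S^{3/2},\qquad A_n\in S^{3/2}\quad(n\geq3),\\
R_1\in S^{\mu+1},\qquad R_n\in S^{\mu+1/2}\quad(n\geq2).
\end{gather*}
By \eqref{E:Ln}, \eqref{E:leading}, and Lemma~\ref{lem:mean} with $\lambda=1$, the leading amplitudes have accuracy $1$.

Suppose that the accuracy is $\mu\geq1$. For $n\geq2$, let $\tilde a_n=-R_n/(i(\sqrt n-n)\sqrt k)$, which belongs to $S^{\mu+1/2}$. Let $a_1$ vanish at $\tau=-T/z$ and solve
\begin{equation}\label{E:a1}
\cT a_1+2i\eta^2k^2\kappa\big(2|A^0|^2a_1+(A^0)^2\overline{a_1}\big)=-R_1-2\eta k^2\tilde a_2\overline{A^0}.
\end{equation}
The right side belongs to $S^{\mu+1}$. Along each ray, \eqref{E:a1} is an ordinary differential equation for $\theta^{1/2}a_1$. Apart from the imaginary coefficient $i\beta$, its coefficients are at most $C\eta^2/|\tau|$ at late times and $C_Uz$ at early times. If $\eta_0$ is universally small, the propagator from $\tau'$ to $\tau>\tau'$ is therefore at most $|\tau'/\tau|^{1/4}$, with an extra factor $C_U$ if $\tau'$ is early. Since $\mu\geq1$, integration gives $a_1\prec|\tau|^{-\mu}$. The $\nu$ derivatives of the coefficients are $\prec|\tau|^{-1}$, so that the same bound follows inductively for the $\nu$ derivatives of $a_1$. Its $\tau$ derivatives are read off from \eqref{E:a1}. Hence $a_1\in S_*^\mu$.

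Let $a_2=\tilde a_2+2i\eta\kappa A^0a_1$ and $a_n=\tilde a_n$ for $n\geq3$, and replace $A_n$ by $A_n+a_n$. Then $\sum_{n\geq1}|u_n|^2$ changes by an element of $S_*^{\mu+1/2}$. By Lemma~\ref{lem:mean}, the terms in $R_n$ which involve $u_0$ change by elements of $S^{\mu+3/2}$. Counting the orders of the other products, we find that $R_1$ changes by
\[
\cT a_1+2\eta k^2\big(a_2\overline{A^0}+A_2^0\overline{a_1}\big)=-R_1\qquad\text{modulo $S^{\mu+3/2}$},
\]
and that $R_n$, $n\geq2$, changes by
\[
i(\sqrt n-n)\sqrt k\,a_n-\mathbf 1_{n=2}\,\eta k^2A^0a_1=-R_n\qquad\text{modulo $S^{\mu+1}$}.
\]
Thus the accuracy becomes $\mu+1/2$.

After three steps all $R_n$ belong to $S^3$, and we fix $W^a$. By \eqref{E:res} and Lemma~\ref{lem:mean},
\begin{equation}\label{E:Rbound}
\|\cR\|_{H^3}\prec|\tau|^{-5/2}.
\end{equation}
Let $W_1=2\Re(u_1e^{i\Phi})$. Let $\chi\in C_c^\infty(\R\setminus\{0\})$ be even and equal to one near the values of $k$ on $\cZ$. We use a universal $\chi$ at late times and another one at early times. Since $u_1\in S_*^{1/2}$, the construction and \eqref{E:Ln} give
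\begin{equation}\label{E:Wa}
\begin{gathered}
\|W^a\|_{W^{3,\infty}}+\|W_1\|_{W^{3,\infty}}\leq C|\tau|^{-1/2},\qquad
\|(\cD+L_N)W_1\|_{L^\infty}\leq C|\tau|^{-5/4},\\
\|W^a-\chi(|\partial_y|)W_1\|_{W^{3,\infty}}\leq C\big(\eta|\tau|^{-1}+|\tau|^{-5/4}\big).
\end{gathered}
\end{equation}
Here $C$ is universal at late times and depends on $U$ at early times. There is no loss of $|\tau|^\epsilon$ in the leading terms, because $|A^0|=\theta^{-1/2}|f(\nu)|$.

\subsection{The error estimate}\label{ss:error}

We use the commutator theorem of Calder\'on, Coifman, and Meyer \cite{CM}, \cite[Section~4.1]{Tay}. If $\sigma$ is a Fourier multiplier of class $S^0_{1,0}$ on $\T$, then
\begin{equation}\label{E:CM}
\|[\sigma,B]\partial g\|_{L^2}\leq C\|\partial B\|_{L^\infty}\|g\|_{L^2},
\end{equation}
where $C$ is controlled by finitely many seminorms of the symbol. By scaling, \eqref{E:CM} holds on $\R/2\pi N\Z$, uniformly in $N$, for bounded symbols with $|\xi^j\partial_\xi^j\sigma|\leq C_j$ for $|\xi|\geq1/N$.

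\begin{lemma}[The nonlinear wave group]\label{lem:group}
If $\eta_0$ is universally small and $N$ is large, then the solution of \eqref{E:Wy} with $W=W^a$ at $\tau=-T/z$ exists up to $\tau=0$. With a universal $C$, it satisfies $\|W\|_{H^2}\leq C(1+|\tau|)^{1/8}$ and, for $\tau\leq-1$,
\begin{align}
|W|+|\partial_yW|&\leq C|\tau|^{-5/4}\qquad\text{outside $\cZ$},\label{E:outside}\\
\|W-2\Re(ikA^0e^{i\Phi})\|_{H^1}&\leq C|\tau|^{-1/4}.\label{E:profile}
\end{align}
\end{lemma}

\begin{proof}
The error $e=W-W^a$ has zero mean. Let $Q$ have the symbol $|\xi|^{-1/2}+\xi^2$, and let $g=Qe$, so that $\|e\|_{H^2}\leq C\|g\|$. We claim that
\begin{equation}\label{E:g}
\|g\|\leq C|\tau|^{-5/4}\qquad\text{for $\tau\leq-1$},
\end{equation}
with $C$ universal. In the proof of the claim, $\lesssim$ hides a constant which is universal at late times and depends on $U$ at early times.

The Leibniz rule gives
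\[
\|Q\partial_y(Fe)-F\partial_yg\|\lesssim\|F\|_{W^{3,\infty}}\|g\|,\qquad
\|Q(e\partial_ye)-e\partial_yg\|\lesssim\|g\|^2,
\]
and the calculus on $\T$ gives $\|Q\partial_y(be)-b\partial_yg\|\leq C_Uz\|g\|$. Let $B=b+\eta W$ and $\ell=C_Uz+\eta|\tau|^{-1/2}+\eta\|g\|$. Then
\begin{equation}\label{E:geq}
\|\partial_\tau g+B\partial_yg+L_Ng\|\lesssim\ell\|g\|+\|\cR\|_{H^3},\qquad\|\partial_yB\|_{L^\infty}\lesssim\ell.
\end{equation}
The same inequalities and \eqref{E:Wa} give
\begin{equation}\label{E:energy1}
\Big|\frac12\frac d{d\tau}\|g\|^2+\eta\int g\,Q\partial_y\big(e\,\chi(|\partial_y|)W_1\big)\,dy\Big|\lesssim\mathcal N,
\end{equation}
where
\[
\mathcal N=\big(C_Uz+\eta^2|\tau|^{-1}+|\tau|^{-5/4}+\eta\|g\|\big)\|g\|^2+\|\cR\|_{H^3}\|g\|.
\]

We remove the integral in \eqref{E:energy1} by modifying the energy. As a trilinear form in $(W_1,g,g)$, with frequencies $\xi_0+\xi_1+\xi_2=0$, it has the symmetrized symbol
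\[
-i\chi(\xi_0)\,n(\xi_1,\xi_2),\qquad n=\frac{\xi_1Q(\xi_1)^2+\xi_2Q(\xi_2)^2}{2Q(\xi_1)Q(\xi_2)}.
\]
Let $\Omega=\sum_{j=0}^2\omega_N(\xi_j)$, and let $\xi_*=\min_j|\xi_j|\geq1/N$. Since $\omega_N$ is concave on $(0,\infty)$,
\[
|\Omega|\geq2\omega_N(\xi_*)-\omega_N(2\xi_*)\geq c_h\,\xi_*^{1/2}
\]
for some $c_h>0$ depending only on $h$. Let $\mathcal B$ be the trilinear form in $(W_1,g,g)$ with the symbol $\chi n/\Omega$.

Choose a smooth function $\zeta$, homogeneous of degree zero and supported in $|\xi_1|\leq2|\xi_2|$, such that $\zeta(\xi_1,\xi_2)+\zeta(\xi_2,\xi_1)=1$. By symmetry we may replace the symbol of $\mathcal B$ by $\sigma(\xi_0,\xi_1)=2\zeta\chi n/\Omega$. On its support $|\xi_2|\geq|\xi_0|/3$. For small $\xi_1$, we have $|n|\lesssim|\xi_1|^{1/2}\lesssim|\Omega|$. For large $\xi_1$, both $n$ and $1/\Omega$ are symbols of order zero, because $\xi_1+\xi_2$ is bounded. Differentiating, we find
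\[
|\partial_{\xi_0}^l(\xi_1\partial_{\xi_1})^j\sigma|\lesssim1\qquad\text{for $|\xi_1|\geq1/N$ and all $j$, $l$.}
\]
Hence $\sigma=\int_\R e^{ia\xi_0}\sigma_a(\xi_1)\,da$, where the multipliers $\sigma_a$, with $\sigma_a(0)=0$, are bounded on $L^2$ and satisfy \eqref{E:CM}, with constants which decay rapidly in $a$. That is,
\[
\mathcal B=\iint W_1(y+a)\,(\sigma_ag)(y)\,g(y)\,dy\,da.
\]
In particular, $|\mathcal B|\lesssim|\tau|^{-1/2}\|g\|^2$, so that $\mathcal E=\frac12\|g\|^2+\eta\mathcal B$ lies between $\frac14\|g\|^2$ and $\|g\|^2$.

We differentiate $\eta\mathcal B$ using \eqref{E:Wa} and \eqref{E:geq}. The three terms with $L_N$ multiply the symbol by $-i\Omega$, and they cancel the integral in \eqref{E:energy1}. After an integration by parts, the three transport terms add up to $-\eta$ times
\begin{align*}
\iint\Big(\big((b(y+a)-B(y))\,\partial_yW_1(y+a)&-\partial_yB(y)\,W_1(y+a)\big)\sigma_ag\\
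&+W_1(y+a)\,[\sigma_a,B]\partial_yg\Big)g\,dy\,da.
\end{align*}
Since $|b(y+a)-B(y)|\lesssim(1+|a|)\ell$, this integral is $\lesssim\ell|\tau|^{-1/2}\|g\|^2$ by \eqref{E:CM}. The remaining terms are
\[
\lesssim\eta|\tau|^{-5/4}\|g\|^2+\eta|\tau|^{-1/2}\big(\ell\|g\|+\|\cR\|_{H^3}\big)\|g\|.
\]
Therefore $d\mathcal E/d\tau\lesssim\mathcal N$.

We apply Gronwall's inequality as long as $\eta\int\|g\|\,d\tau\leq1$, using $\|\cR\|_{H^3}\leq C|\tau|^{-19/8}$ from \eqref{E:Rbound}. At early times we obtain $\|g\|\leq C_Uz^{11/8}$. For late times, we choose $\delta$ so small that the term $C_Uz$ contributes at most a factor $2$, and $\eta_0$ universally so small that the term $\eta^2/|\tau|$ contributes at most $|\tau'/\tau|^{1/16}$. Then
\[
\|g(\tau)\|\leq C_Uz^{11/8}(z|\tau|)^{-1/16}+C|\tau|^{-11/8}.
\]
For $N$ large, both bounds imply \eqref{E:g}. In turn, \eqref{E:g} gives $\eta\int\|g\|\,d\tau\leq1/2$ if $\eta_0$ is universally small. By continuity, $W$ exists and \eqref{E:g} holds up to $\tau=-1$.

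The assertions for $\tau\leq-1$ follow from \eqref{E:g} and the construction of $W^a$, since $W^a=u_0$ outside $\cZ$. Over $[-1,0]$ we use the usual $H^2$ energy estimate for \eqref{E:Wy}, in which $\eta$ and $\partial_yb$ are small.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:step}}

Define $\widetilde U$ by \eqref{E:Utilde} and Lemma~\ref{lem:group}. Let
\[
Y'=b(\tau,Y)+\eta W(\tau,Y),\qquad Y(-T/z)=0.
\]
Then $\widetilde X=X+z^2Y$ is a particle path of $\widetilde U$. As long as $Y$ stays outside $\cZ$, \eqref{E:outside} and $|b|\leq C_Uz|y|$ give
\[
|Y(\tau)|\leq C\eta\int_{-T/z}^\tau e^{C_Uz|\tau'|}|\tau'|^{-5/4}\,d\tau'\leq C\eta.
\]
For $N$ large, the distance from $\cZ$ to $y=0$ is bounded below by a universal constant. Hence $Y$ never enters $\cZ$ if $\eta_0$ is small, and $|Y|\leq C\eta$ up to $\tau=0$. By the properties of $\Gamma$,
\begin{equation}\label{E:gain}
\cC(\widetilde U,\widetilde X)\geq\cC(U,X)-C_Uz^2+\eta\int_{-T/z}^0\Gamma\big(-\partial_yW(\tau,Y(\tau))\big)\,d\tau.
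\end{equation}

We compare the last integral with \eqref{E:s0}. By \eqref{E:outside}, there is a universal $\tau_1$ such that the integrals of $|\partial_yW(\tau,Y)|$ and $|s_0|$ over $\tau\leq-\tau_1$ add up to at most $1/8$. Let $d$ be the difference of $W$ and the periodization of $W^{\rm lin}$, and let $\tau_2\geq\tau_1$. As $N\to\infty$ with $\tau$ bounded, $J\to1$, $\theta\to|\tau|$, and $\beta\to0$. Thus \eqref{E:stat} and \eqref{E:profile} give
\[
\|d(-\tau_2)\|\leq C\tau_2^{-1/4}+C\eta^2\log\tau_2+o(1).
\]
Over $[-\tau_2,0]$, the periodization of $W^{\rm lin}$ solves the linear part of \eqref{E:Wy} up to $o(1)$ in $L^2$, because $W^{\rm lin}$ is a Schwartz function of $y$ with frequencies away from zero. The $L^2$ energy estimate, with $\eta W\partial_yW$ as a source, gives
\[
\|d(\tau)\|\leq C\tau_2^{-1/4}+C(\tau_2)\eta+o(1)\qquad\text{for $-\tau_2\leq\tau\leq0$}.
\]
Over $[-\tau_1,0]$, we have $\|d\|_{H^2}\leq C$, and hence $\|\partial_yd\|_{L^\infty}\leq C\|d\|^{1/4}$. We choose $\tau_2$ large and then $\eta_0$ small, both universally, and finally $N$ large. Since $|Y|\leq C\eta$, we can arrange that
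\[
\int_{-\tau_1}^0|\partial_yW(\tau,Y)+s_0|\,d\tau\leq\frac18.
\]
Then the integral in \eqref{E:gain} is at least $2-3/4$. For $N$ large, this proves the first inequality of the lemma.

For the second, $\cC(U,X)\geq0$ and $\Gamma(s)\leq\gamma s$ imply
\[
J(-T/z)=\exp\int_0^T-\partial_xU(t,X(t))\,dt\geq1.
\]
By \eqref{E:profile} at $\tau=-T/z$, and since $dy=\frac14J\theta\nu^{-3/2}d\nu$,
\begin{align*}
\|\partial_x(\widetilde U-U)(0)\|_{L^2}^2=\eta^2\|\partial_yW\|^2&\leq4\eta^2\|k^2A^0\|^2+o(1)\\
&=\eta^2J^{-3}\int\nu^{5/2}|f|^2\,d\nu+o(1).
\end{align*}
Moreover, $(\widetilde U-U)(0)\to0$ in $L^2(0,2\pi)$, so that its derivative is asymptotically orthogonal to $\partial_xU(0)$. This completes the proof. \qed

\section{Short waves under compression}\label{sec:short}

Let $U$ be any $2\pi$ periodic solution of \eqref{E:W} over $[0,T]$. Let $V\neq0$ be smooth and $2\pi$ periodic, with $\av V=0$, and let
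\[
\cH(V)=\tfrac12\av{V\Lambda^{-1}V}+\tfrac16\av{V^3}
\]
be its energy in deep water. Let $N$ be a large integer and $z=N^{-1/2}$. We suppose that the solution $u$ with the datum $U(0,x)+zV(Nx)$ is smooth over $[0,T]$, and we derive a restriction on $U$. We make no assumption on the size of the derivatives of $u$.

\subsection*{Notation}

The letters of Section~\ref{sec:long} are now free for other uses. Let $S=-\partial_xU$ and $\cD=\partial_t+U\partial_x$, and let $\|\cdot\|_p$ be the norm of $L^p(\T)$ with normalized measure. The constants $c$, $C$, and those in $\lesssim$ and $O(\cdot)$ may depend on $h$, $U$, $V$, and the weights below, but not on $N$. The constants $C_0$, $C_1$, $C_2$ are absolute.

\subsection{Weighted functionals}\label{ss:functionals}

The difference $v=u-U$ has zero mean and solves
\begin{equation}\label{E:v}
\partial_tv+\partial_x(Uv)+v\partial_xv+Lv=0.
\end{equation}
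The energy estimate in $L^2$, followed by that in $H^{-2}$ with $\|v\partial_xv\|_{H^{-2}}\lesssim\|v\|_2^2$, gives
\begin{equation}\label{E:basic}
\|v\|_2\lesssim z,\qquad\|v\|_{H^{-2}}\lesssim z^2.
\end{equation}

Let $\delta_rf(x)=f(x+r/2)-f(x-r/2)$, and let $d\mu=|r|^{-3/2}dr/(4\sqrt{2\pi})$ on $\R$. Then
\begin{equation}\label{E:levy}
\av{f\Lambda g}=\int\av{\delta_rf\,\delta_rg}\,d\mu.
\end{equation}
For a smooth weight $w$, define
\begin{align*}
H_2[w]&=\tfrac12\av{w(\Lambda^{-1/2}v)^2},& H[w]&=H_2[w]+\tfrac16\av{wv^3},\\
A[w]&=\int\av{w(\delta_rv)^4}\,d\mu,& K[w]&=\av{wv^3}+2\av{wv\,L_0v\,L_0^{-1}v},\\
I[w]&=\av{wv^2L_0^{-1}v},& D[w]&=\tfrac16A[w]-K[w].
\end{align*}
Here $H$ is the local energy of the short waves. We will see that $D$ is essentially the time derivative of the interaction functional $I$. Let
\[
Z=H_2[1]+A[1],\qquad \rho=z^4+z^{2/7}Z^{13/14}.
\]
We regard terms of order $\rho$ as errors. Indeed, $\rho\leq\epsilon Z+C_\epsilon z^4$ for any $\epsilon>0$, whereas $H[w]$ is initially of order $z^3$.

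Let $v_j$ be the Littlewood-Paley pieces of $v$. Then $A[1]$ is comparable to $\sum_j2^{j/2}\|v_j\|_4^4$, so that $\|v\|_4^4+\|v\|_{H^{-1/2}}^2\lesssim Z$. Bernstein's inequality, interpolation, and \eqref{E:basic} give
\begin{gather*}
\|v\|_4\lesssim\sum_j\min\big(2^{-j/8}Z^{1/4},2^{j/4}z\big)\lesssim z^{1/3}Z^{1/6},\\
\|v\|_{H^{-1/2}}\leq\|v\|_{H^{-2}}^{1/7}\|v\|_{H^{-1/4}}^{6/7}\lesssim z^{2/7}Z^{3/7}.
\end{gather*}
Consequently,
\begin{equation}\label{E:errors}
\|v\|_4Z^{3/4}+\|v\|_{H^{-1/2}}Z^{1/2}+\|v\|_4^4+\|v\|_{H^{-1/2}}^2\lesssim\rho.
\end{equation}

\subsection{Bounds for the cubic terms}\label{ss:cubic}

\begin{lemma}\label{lem:L3}
If $w>0$, then $\av{w|v|^3}\leq C_0(A[w]H_2[w])^{1/2}+C\rho$.
\end{lemma}

\begin{proof}
Let $a=\sup_j2^{j/8}|v_j|$ and $b=\sup_j2^{-j/4}|v_j|$. Summing $\min(2^{-j/8}a,2^{j/4}b)$ over $j$, we find that $|v|^3$ is at most an absolute constant times $a^2b$. Moreover,
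\[
\av{wa^2b}^2\leq\Big(\sum_j2^{j/2}\|w^{1/4}v_j\|_4^4\Big)\Big(\sum_j2^{-j/2}\|w^{1/2}v_j\|_2^2\Big).
\]
The commutator of a smooth function with the $j$-th projection gains $2^{-j}$, and its commutator with $\delta_r$ gains $\min(|r|,1)$. Hence the two sums are at most an absolute constant times $A[w]+C\|v\|_4^4$ and $H_2[w]+C\|v\|_{H^{-1/2}}^2$, respectively. The lemma follows from \eqref{E:errors}.
\end{proof}

The symbol of $K$ is nearly the constant $1/3$. The next lemma exploits this, and the size of its constant matters. Let $E[w]=3K[w]-\av{wv^3}$.

\begin{lemma}[A trilinear inequality]\label{lem:E}
If $w>0$, then
\[
|E[w]|\leq(2A[w]H_2[w])^{1/2}+C\rho.
\]
\end{lemma}

\begin{proof}
{\em Step 1: a representation.} For smooth $f$ of zero mean, let
\[
\mathcal E(f)=2\av{f^3}+6\av{f\,L_0f\,L_0^{-1}f}.
\]
With $k_1+k_2+k_3=0$ and $\omega_j=\sgn(k_j)|k_j|^{1/2}$, its symmetrized symbol is $(\sum\omega_j)(\sum1/\omega_j)-1$. Exactly two of the frequencies have the same sign. If these are $k_1$ and $k_2$, and $y=(k_1-k_2)/(k_1+k_2)$, then
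\[
\omega_1:\omega_2:\omega_3=\sqrt{(1+y)/2}:\sqrt{(1-y)/2}:-1,
\]
and the symbol equals $-F(y)/3$. Here
\[
F=\frac{3\sigma(\sigma-1)}{\sigma+1},\qquad\sigma=\sqrt{1+p},\qquad p(y)=\sqrt{\max(1-y^2,0)}.
\]
Since $F=0$ for $|y|\geq1$,
\[
\mathcal E(f)=-\sum_{k\neq0}\ \sum_{k_1+k_2=k}F\Big(\frac{k_1-k_2}{k}\Big)\widehat f(k_1)\widehat f(k_2)\widehat f(-k).
\]
Let $\widehat F(\xi)=\int F(y)e^{-i\xi y}dy$. The function $F$ is even, and smooth apart from square root singularities at $\pm1$. Hence
\begin{equation}\label{E:Fdecay}
|\widehat F(\xi)|+|\widehat F'(\xi)|\lesssim(1+|\xi|)^{-3/2}.
\end{equation}
Since $F(1)=0$, we have $-F(y)=\frac1{2\pi}\int\widehat F(\xi)(\cos\xi-\cos\xi y)\,d\xi$. On the other hand, the bilinear symbol of $(\delta_rf)^2$ is $2\cos(kr/2)-2\cos(ykr/2)$. Substituting $\xi=kr/2$, we arrive at
\begin{equation}\label{E:rep}
\mathcal E(f)=\int\av{(\delta_rf)^2R_rf}\,d\mu,
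\end{equation}
where $R_r$ is the multiplier with the symbol $R_r(k)=(2\pi)^{-1/2}|k||r|^{3/2}\widehat F(kr/2)$.

{\em Step 2: the constant.} A change of variables gives
\[
\int R_r(k)^2\,d\mu=\frac{|k|^{-1/2}}{2\pi^{3/2}}\int|\xi|^{3/2}\widehat F(\xi)^2\,d\xi\qquad\text{for $k\neq0$}.
\]
The last integral is a constant multiple of $\iint|F(y)-F(y')|^2|y-y'|^{-5/2}dy\,dy'$. Moreover,
\[
0\leq\frac{dF}{dp}=\frac{3(\sigma^2+2\sigma-1)}{2\sigma(\sigma+1)^2}\leq\frac34,
\]
the upper bound being equivalent to $(\sigma-1)^2(\sigma+2)\geq0$. Hence the integral can only increase if we replace $F$ by $\frac34p$. We have $\widehat p(\xi)=\pi J_1(\xi)/\xi$, where $J_1$ is the Bessel function. The Weber-Schafheitlin formula \cite[Section~13.41]{Wat} gives, in terms of Euler's gamma function $\boldsymbol\Gamma$,
\[
\int_0^\infty\frac{J_1(\xi)^2}{\xi^{1/2}}\,d\xi
=\frac{\boldsymbol\Gamma(1/2)\boldsymbol\Gamma(5/4)}{\sqrt2\,\boldsymbol\Gamma(3/4)^2\boldsymbol\Gamma(7/4)}=0.823\dots.
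\]
Therefore
\begin{equation}\label{E:Rnorm}
\int R_r(k)^2\,d\mu\leq0.83\cdot\frac{9\sqrt\pi}{16}|k|^{-1/2}\leq|k|^{-1/2}.
\end{equation}

{\em Step 3: commutators.} By \eqref{E:Fdecay}, for $|\lambda-1|\leq1/2$,
\[
|\widehat F(\xi)-\lambda\widehat F(\lambda\xi)|\lesssim(1+|\xi|)^{-3/2}\min\big(1,|\lambda-1|(1+|\xi|)\big).
\]
The integral of the square against $|\xi|^{3/2}d\xi$ is $O(|\lambda-1|^{1/2})$. We use this with $\lambda=k'/k$ if $|k-k'|\leq|k|/2$, and \eqref{E:Rnorm} otherwise, to find
\[
\|R_r(k)-R_r(k')\|_{L^2(d\mu)}\lesssim(1+|k-k'|)(1+|k|)^{-1/2}.
\]
Hence, for any smooth function $g$,
\begin{equation}\label{E:comms}
\|[R_r,g]v\|_{L^2(dx\,d\mu)}\lesssim\|v\|_{H^{-1/2}},\qquad
\|[\delta_r,g]v\|_{L^4(dx\,d\mu)}\lesssim\|v\|_4.
\end{equation}
The second inequality holds because $|g(x\pm r/2)-g(x)|\lesssim\min(|r|,1)$.

{\em Step 4: the weight.} Let $g=w^{1/3}$ and $f=gv-\av{gv}$. The operators $P_1=[L_0,g]$ and $P_2=[L_0^{-1},g]$ have the orders $-1/2$ and $-3/2$, and
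\begin{align*}
\av{wv\,L_0v\,L_0^{-1}v}-\av{f\,L_0f\,L_0^{-1}f}
={}&\av{gv}\av{g\,L_0f\,L_0^{-1}v}-\av{g^2v\,P_1v\,L_0^{-1}v}\\
&-\av{f\,L_0f\,P_2v}.
\end{align*}
The first term on the right is $O(z^4)$ by \eqref{E:basic}, and the second is $O(\|v\|_4^2\|v\|_{H^{-1/2}})$. The kernel of $L_0$ is a multiple of $\sgn(r)|r|^{-3/2}$. Symmetrizing, we bound the third term by
\[
C\|f\|_4^2\int\|\delta_rP_2v\|_2\,d\mu\lesssim\|v\|_4^2\|P_2v\|_{H^1}\lesssim\|v\|_4^2\|v\|_{H^{-1/2}}.
\]
Also $\av{wv^3}-\av{f^3}=O(z^4)$. Thus $E[w]=\mathcal E(f)+O(\rho)$. By \eqref{E:rep}, \eqref{E:Rnorm}, \eqref{E:comms}, and \eqref{E:errors},
\[
E[w]=\int\av{w(\delta_rv)^2R_rv}\,d\mu+O(\rho).
\]
We apply the Cauchy-Schwarz inequality. By \eqref{E:comms} and \eqref{E:Rnorm},
\begin{align*}
\Big(\int\av{w(R_rv)^2}\,d\mu\Big)^{1/2}&\leq\|\Lambda^{-1/2}(w^{1/2}v)\|_2+C\|v\|_{H^{-1/2}}\\
&\leq(2H_2[w])^{1/2}+C\|v\|_{H^{-1/2}},
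\end{align*}
and \eqref{E:errors} completes the proof.
\end{proof}

The energy $H$ has no sign. But it becomes coercive after we add $D/2$. Let
\[
G[w]=H[w]+\tfrac12D[w]=H_2[w]+\tfrac1{12}A[w]-\tfrac16E[w].
\]
For $w>0$, Lemma~\ref{lem:E} gives $\frac16|E[w]|\leq\frac13H_2[w]+\frac1{24}A[w]+C\rho$, whence
\begin{equation}\label{E:coercive}
\tfrac23H_2[w]+\tfrac1{24}A[w]-C\rho\leq G[w]\leq\tfrac43H_2[w]+\tfrac18A[w]+C\rho.
\end{equation}
We absorb $\rho$ and use Lemma~\ref{lem:L3} to find
\begin{equation}\label{E:GZ}
Z\leq CG[w]+Cz^4,\qquad\av{w|v|^3}\leq C_1G[w]+Cz^4.
\end{equation}
The two lemmas also give $|K[w]|\leq\frac1{12}A[w]+C_2H_2[w]+C\rho$, and hence
\[
\tfrac1{12}A[w]\leq D[w]+C_2H_2[w]+C\rho.
\]
We insert this in \eqref{E:coercive}. The conclusion is that there is an absolute constant $\gamma\in(0,1]$ such that
\begin{equation}\label{E:gamma}
\gamma G[w]-\tfrac32\gamma D[w]-C\rho\leq\tfrac32H_2[w]\leq\tfrac94G[w]+C\rho\qquad\text{for $w>0$}.
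\end{equation}
From now on, this is the value of $\gamma$ in \eqref{def:C}.

\subsection{Balance laws}\label{ss:balance}

\begin{lemma}[Momentum, energy, and interaction]\label{lem:balance}
For any smooth $w(t,x)$,
\begin{align}
\frac d{dt}\av{wv^2}&=\av{(\cD w+Sw)v^2}+O(Z),\label{E:mom}\\
\frac d{dt}H[w]&=H[\cD w+2Sw]-\tfrac32H_2[Sw]+O(\rho),\label{E:ene}\\
\frac d{dt}I[w]&=D[w]+O(\rho),\qquad\text{and}\qquad I[w]=O(\rho).\label{E:int}
\end{align}
\end{lemma}

\begin{proof}
The remainder in \eqref{E:mom} is $\frac23\av{v^3\partial_xw}+\av{v[L,w]v}$. It is $O(Z)$ by the proof of Lemma~\ref{lem:L3}, and because $[L,w]$ has the order $-1/2$.

Since $(L-L_0)v$ is $O(z^2)$ in every Sobolev norm, it contributes $O(z^4)$ to \eqref{E:ene} and \eqref{E:int}, by \eqref{E:basic}. So we may replace $L$ by $L_0$ in \eqref{E:v}.

Let $g=\Lambda^{-1/2}v$. Up to an operator of order $-1$ applied to $g$,
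\[
\Lambda^{-1/2}\partial_x(Uv)=U\partial_xg-\tfrac34Sg.
\]
Hence $\partial_tw$ and the terms with $U$ contribute to the derivative of $H[w]$ the amount
\[
H_2[\cD w+\tfrac12Sw]+\tfrac16\av{(\cD w+2Sw)v^3}+O(\|v\|_{H^{-1/2}}^2).
\]
This is the main term of \eqref{E:ene}. The other terms are
\[
\tfrac12\av{g[L_0,w]g}+\tfrac12\av{v^2(\partial_x\Lambda^{-1/2}w\Lambda^{-1/2}-wL_0)v}+\tfrac18\av{v^4\partial_xw}.
\]
Both operators here have the order $-1/2$, so that these terms are $O(\rho)$ by \eqref{E:errors}.

Likewise, $I[w]$ and the contributions of $\partial_tw$ and $U$ to its derivative are of the form $\av{v^2Pv}$, with $P$ of order $-1/2$. Indeed, the terms of order $1/2$ cancel after an integration by parts. So they are $O(\rho)$. The dispersion contributes exactly $-K[w]$. Since $\partial_xL_0^{-1}=\Lambda$, the nonlinearity contributes
\[
\tfrac23\av{wv^3\Lambda v}-\tfrac12\av{wv^2\Lambda(v^2)}+O(\|v\|_4^4).
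\]
We apply \eqref{E:levy} and move $w$ outside $\delta_r$. This costs $O(\|v\|_4^4)$, because $\min(|r|,1)$ is $\mu$-integrable. The identity
\[
\tfrac23(a^3-b^3)(a-b)-\tfrac12(a^2-b^2)^2=\tfrac16(a-b)^4
\]
then leaves $\frac16A[w]$.
\end{proof}

\subsection{The breaking criterion}\label{ss:criterion}

\begin{theorem}[Compression breaks short waves]\label{thm:criterion}
There are absolute constants $\gamma\in(0,1]$ and $C_*>0$ with the following property. Let $h\in(0,\infty]$, let $U$ be a $2\pi$ periodic solution of \eqref{E:W} over $[0,T]$, and let $V\neq0$ be smooth and $2\pi$ periodic, with $\av V=0$. If
\begin{equation}\label{E:criterion}
e^{\cC(U,X)}\av{V^2}^{3/2}>C_*\cH(V)
\end{equation}
for some particle path $X$, then for all large $N$ the solution with the datum $U(0,x)+N^{-1/2}V(Nx)$ breaks no later than $T$.
\end{theorem}

\begin{proof}
Suppose that the solution is smooth over $[0,T]$ for a sequence $N\to\infty$. By Lemma~\ref{lem:bdd}, it suffices to show that \eqref{E:criterion} fails.

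Let $X(t,a)$ be the particle path of $U$ which starts at $a$, and let
\[
m=1/\partial_aX=\exp\int_0^tS(t',X(t',a))\,dt'.
\]
We regard $a$ and $m$ as functions of $(t,x)$. For $\delta>0$, let
\[
S_\pm=\tfrac12\big(\sqrt{S^2+\delta^2}\pm S\big),\qquad q=\gamma S_+-3S_-.
\]
Then $S_\pm$ are smooth and positive, $S=S_+-S_-$, and $q\to\Gamma(S)$ uniformly as $\delta\to0$. For a smooth $w_0>0$, let
\[
w=w_0(a)\,m^{-2}e^{Q},\qquad Q(t,a)=\int_0^tq(t',X(t',a))\,dt'.
\]
Then $\cD w+2Sw=qw$.

{\em An upper bound from the energy.} In \eqref{E:ene}, we use the first inequality of \eqref{E:gamma} with the weight $S_+w$, and the second with $S_-w$. This gives
\[
\frac d{dt}H[w]\leq H[qw]-G[qw]+\tfrac32\gamma D[S_+w]-\tfrac34G[S_-w]+C\rho.
\]
The first three terms add up to $D[\tilde w]$, where $\tilde w=\frac12(3\gamma S_+-q)w$. By \eqref{E:int} and \eqref{E:GZ},
\begin{equation}\label{E:Lyap}
\frac d{dt}\big(H[w]-I[\tilde w]\big)\leq-cZ+Cz^4.
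\end{equation}
At $t=0$, we have $I[\tilde w]=O(z^4)$ and $H[w]=z^3(\av{w_0}\cH(V)+o(1))$.

Let $\vartheta$ be the fourteenth power of a real function in $C_c^\infty(0,T)$, with $\int\vartheta\,dt=1$. Then $|\vartheta'|\lesssim\vartheta^{13/14}$. Young's inequality gives
\begin{equation}\label{E:young}
(\vartheta+|\vartheta'|)\rho\leq\epsilon\vartheta Z+C_\epsilon z^4\qquad\text{for any $\epsilon>0$}.
\end{equation}
We integrate \eqref{E:Lyap} from $0$ to $t$ and then average against $\vartheta$. By \eqref{E:int} and an integration by parts, $\int\vartheta D[w]\,dt$ and $\int\vartheta I[\tilde w]\,dt$ are both $O(\int(\vartheta+|\vartheta'|)\rho\,dt)$. So we may replace $H[w]-I[\tilde w]$ by $G[w]$, and absorb the error by \eqref{E:young} and \eqref{E:GZ}. The result is
\[
\frac12\int\vartheta G[w]\,dt+c\int\vartheta(t)\int_0^tZ\,dt'\,dt\leq z^3\big(\av{w_0}\cH(V)+o(1)\big).
\]
By \eqref{E:GZ} again,
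\begin{gather}
\int\vartheta\av{w|v|^3}\,dt\leq2C_1z^3\big(\av{w_0}\cH(V)+o(1)\big),\label{E:upper}\\
\int\vartheta(t)\int_0^tZ\,dt'\,dt=O(z^3).\label{E:flux}
\end{gather}

{\em A lower bound from the momentum.} Let $g(t,x)$ be smooth, and fix $t$. We apply \eqref{E:mom} over $[0,t]$ to the weight which is annihilated by $\cD+S$ and equals $g$ at the time $t$. Its initial value at $a$ is $(gm)(t,X(t,a))$. Since $da=m\,dx$,
\[
\av{gv^2}(t)=z^2\av{V^2}\av{gm^2}(t)+o(z^2)+O\Big(\int_0^tZ\,dt'\Big),
\]
uniformly in $t$. We take $g=wm$, and we use the elementary inequality
\[
|v|^3\geq\tfrac32\lambda v^2-\tfrac12\lambda^3\qquad\text{with $\lambda=zm\av{V^2}^{1/2}$}.
\]
Together with \eqref{E:flux} and $\av{wm^3}=\av{w_0e^{Q(t,\cdot)}}$, this gives
\begin{equation}\label{E:lower}
\int\vartheta\av{w|v|^3}\,dt\geq z^3\Big(\av{V^2}^{3/2}\int\vartheta\av{w_0e^{Q(t,\cdot)}}\,dt+o(1)\Big).
\end{equation}

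We compare \eqref{E:upper} and \eqref{E:lower}, and let $N\to\infty$, to find
\[
\av{V^2}^{3/2}\int\vartheta\av{w_0e^{Q(t,\cdot)}}\,dt\leq2C_1\av{w_0}\cH(V).
\]
Now let $\vartheta$ concentrate at $T$, let $w_0$ concentrate at $X(0)$, and let $\delta\to0$. This contradicts \eqref{E:criterion} with $C_*=2C_1$.
\end{proof}

\begin{remark*}
Let $U$ be a traveling wave of speed $c>\max U$, monotone between crest and trough. While a particle passes from a trough to a crest, it undergoes the net compression $\gamma\log((c-\min U)/(c-\max U))$. For $h<\infty$, Ehrnstr\"om and Wahl\'en \cite{EW} constructed a sequence of such smooth waves, converging uniformly to a nonconstant wave with $\max U=c$. Hence, for any given $V$, sufficiently short waves of the profile $V$ break on all but finitely many of them.
\end{remark*}

\section{Breaking under long wavelength perturbations}\label{sec:main}

We combine the previous two sections.

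\begin{theorem}[Short waves in any depth]\label{thm:main}
Let $h\in(0,\infty]$, $T>0$, and $\varepsilon>0$. Let $V\neq0$ be smooth and $2\pi$ periodic, with $\av V=0$. There is a smooth, $2\pi$ periodic function $\phi$ of zero mean, with $\|\phi'\|_{L^2(0,2\pi)}<\varepsilon$, such that:
\begin{itemize}
\item[(a)] the solution of \eqref{E:W} with the datum $\phi$ is smooth over $[0,T]$;
\item[(b)] for all large integers $N$, the solution with the datum $\phi(x)+N^{-1/2}V(Nx)$ breaks no later than $T$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\gamma$ and $C_*$ be as in Theorem~\ref{thm:criterion}, and choose $M>0$ such that $e^M\av{V^2}^{3/2}>C_*\cH(V)$. Take $U$ and $X$ from Theorem~\ref{thm:long}, and let $\phi=U(0)$. Then \eqref{E:criterion} holds.
\end{proof}

In deep water, \eqref{E:scaling} is a symmetry, and every periodic wave is short compared with some long wave.

\begin{theorem}[Every periodic wave in deep water]\label{thm:deep}
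Let $h=\infty$, and let $V$ be smooth, $2\pi$ periodic, and nonconstant. Let $s\geq1$ be an integer and $\varepsilon>0$. For all large integers $N$, there is a smooth, $2\pi N$ periodic function $\phi_N$ of zero mean, such that
\[
\sum_{j=1}^s\int_0^{2\pi N}|\partial_x^j\phi_N|^2\,dx<\varepsilon^2,
\]
and the solution of \eqref{E:W} with the datum $V+\phi_N$ breaks no later than $\varepsilon\sqrt N$.
\end{theorem}

\begin{proof}
By the Galilean invariance $u\mapsto u(t,x-ct)+c$, we may assume that $\av V=0$. Take $\phi$ from Theorem~\ref{thm:main} with $T=\varepsilon$, and apply \eqref{E:scaling} with $\lambda=N$. The datum becomes $V+\phi_N$, where $\phi_N(x)=N^{1/2}\phi(x/N)$, and
\[
\int_0^{2\pi N}|\partial_x^j\phi_N|^2\,dx=N^{2-2j}\int_0^{2\pi}|\partial_x^j\phi|^2\,dx.
\]
This is less than $\varepsilon^2$ for $j=1$, and it tends to zero for $j\geq2$.
\end{proof}

Other periods are reduced to $2\pi$ by \eqref{E:scaling}. Lastly, we take $V$ small.

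\begin{corollary}[Weakly nonlinear data]\label{cor:weak}
For any $h\in(0,\infty]$, $T>0$, and $\varepsilon>0$, there is a smooth, $2\pi$ periodic datum $u_0$ with
\[
\sup_{t\in\R}\|e^{-tL}u_0\|_{C^{1/2}}<\varepsilon,
\]
for which the solution of \eqref{E:W} breaks no later than $T$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $V=\sigma\cos x$ and $\|\phi'\|_{L^2}<\sigma$. The linear flow preserves the $H^1$ norm of $\phi$, which controls its $C^{1/2}$ norm, and it translates $\sigma N^{-1/2}\cos Nx$. Hence the supremum is at most an absolute constant times $\sigma$.
\end{proof}

\begin{appendix}

\section{Boundedness up to the blowup time}\label{sec:bdd}

Since $L$ is skew adjoint and commutes with $\partial_x$, the energy method for the Burgers equation applies to \eqref{E:W} unchanged. A smooth periodic datum has a unique smooth solution over a maximal interval $[0,t_*)$. If $t_*<\infty$, then $\int_0^{t_*}\|\partial_xu\|_{L^\infty}dt=\infty$. We show that the solution itself stays bounded, by the classical semiconcavity argument for Hamilton-Jacobi equations; see \cite{CS}, for instance.

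\begin{lemma}[Blowup is breaking]\label{lem:bdd}
If $t_*<\infty$, then $u$ is bounded over $[0,t_*)$.
\end{lemma}

\begin{proof}
We may assume that $u$ is $2\pi$ periodic and $\av u=0$. Then $u=\partial_x\psi$, where $\psi$ is periodic and
\[
\partial_t\psi+\tfrac12(\partial_x\psi)^2+p=0,\qquad p=\cw(|\partial_x|)u.
\]
Let $t_0=t_*/2\leq t<t_*$, and let $\Sigma=1+\sup_{[0,t]}\|u\|_{L^\infty}$. Since $\cw(|\partial_x|)$ has the order $-1/2$, we have $\|p\|_{C^{1/2}}\leq C\Sigma$ over $[0,t]$.

Along any path $Y$,
\[
\frac d{dt}\psi(t,Y)\leq\tfrac12(Y')^2-p(t,Y),
\]
with equality for particle paths. Let $0<r\leq2\pi$ and $0<\tau\leq t_0$. Over $[t-\tau,t]$, we compare the particle path $X$ ending at $x$ with the paths $X(t')\pm r(t'-t+\tau)/\tau$. This gives
\[
\psi(t,x+r)+\psi(t,x-r)-2\psi(t,x)\leq\frac{r^2}\tau+C\Sigma\tau r^{1/2}.
\]
For $\tau=t_0\Sigma^{-1/2}(r/2\pi)^{3/4}$, the right side is at most $C\Sigma^{1/2}r^{5/4}$.

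Hence the quotient $q(r)=(\psi(t,x+r)-\psi(t,x))/r$ satisfies $q(r)-q(r/2)\leq C\Sigma^{1/2}r^{1/4}$. We sum over $r=2^{1-j}\pi$, $j\geq0$. Since $q(2\pi)=0$ and $q(0+)=u(t,x)$, we obtain $-u(t,x)\leq C\Sigma^{1/2}$. Differences to the left give the same bound for $u(t,x)$. Therefore
\[
\Sigma\leq1+\sup_{[0,t_0]}\|u\|_{L^\infty}+C\Sigma^{1/2},
\]
where $C$ does not depend on $t$, and $\Sigma$ stays bounded as $t\to t_*$.
\end{proof}

\end{appendix}

\end{document}
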